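\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ran}{ran}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}(\ell_2)}
\newcommand{\KK}{\mathcal{K}(\ell_2)}
\newcommand{\QQ}{\mathcal{Q}(\ell_2)}

\begin{document}

\title[Products in $\QQ$ and $\lambda$-sets]
{Products of C*-algebras in the Calkin algebra and $\lambda$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\l odkowski and Koszmider proved that in the Cohen model the C*-algebra
$(c_0(2^\omega))^\N$ does not embed into the Calkin algebra $\QQ$. We give a short,
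self-contained proof of this theorem and of its consequences for products, reduced
products and coronas. It rests on the observation that, in {\sf ZFC}, an embedding of
$(c_0(\kappa))^\N$ into $\QQ$ yields a $\lambda$-set of cardinality $\kappa$, that is,
a separable metrizable space whose countable subsets are all $G_\delta$. By a theorem
of Miller, whose proof we include, the Cohen model has no $\lambda$-set of cardinality
$\omega_2$. The argument also applies to the iterated Sacks model and to isomorphic
embeddings of Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\BB$ be the C*-algebra of bounded operators on $\ell_2$, let $\KK$ be the ideal of
compact operators, and let $\QQ=\BB/\KK$ be the Calkin algebra. Which C*-algebras of
density $2^\omega$ embed\footnote{Embeddings of C*-algebras are injective
$*$-homomorphisms, not necessarily unital. They are automatically isometric.} into
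$\QQ$ depends on the axioms of set theory. Under the continuum hypothesis {\sf CH} all
of them do, by a theorem of Farah, Hirshberg and Vignati \cite{fhv}. Under forcing
axioms many do not, as shown by McKenney and Vignati \cite{mv} and by Vaccaro
\cite{vaccaro}. A particularly simple example was found by G\l odkowski and Koszmider,
and the aim of this note is to give a new proof of their result:

\begin{theorem}[{\cite[Theorem 1]{gk}}]\label{main}
In the Cohen model\footnote{That is, after adding $\omega_2$ Cohen reals to a model of
{\sf CH}.} the Calkin algebra contains no copy of $(c_0(2^\omega))^\N$. Moreover,
suppose that each of the C*-algebras $\A$ and $\A_n$, $n\in\N$, contains $2^\omega$
pairwise orthogonal projections, and that $\I$ is an ideal on $\N$ with $\wp(\N)/\I$
infinite. Then in this model none of the following embeds into $\QQ$:
\begin{itemize}
\item the product $\prod_{n\in\N}\A_n$,
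\item the reduced product $\prod_{n\in\N}\A_n/\bigoplus_\I\A_n$,
\item the corona $\mathcal Q(\A\otimes\KK)$.
\end{itemize}
\end{theorem}

\begin{proof}
Combine Theorems \ref{no-embedding} and \ref{reduced} with Corollaries \ref{products}
and \ref{coronas}.
\end{proof}

The proof passes through a notion of Kuratowski \cite{kuratowski}. A separable
metrizable space is a \textbf{$\lambda$-set} if each of its countable subsets is
$G_\delta$ in it. There are two independent steps.
\begin{enumerate}
\item If $(c_0(\kappa))^\N$ embeds into $\QQ$, then there is a $\lambda$-set of
cardinality $\kappa$ (Proposition \ref{reduction}).
\item In the Cohen model all $\lambda$-sets have cardinality at most $\omega_1$
(Proposition \ref{small}).
\end{enumerate}
The first step is the contribution of this note, and we have not seen it elsewhere.
The second is a theorem of Miller \cite{miller-special}. We prove it in full, using a
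closing-off argument and a property of Cohen extensions (Lemma \ref{interpolation})
familiar from the work of Fuchino, Koppelberg and Shelah \cite{fks} on the weak
Freese--Nation property and from that of Dow and Hart \cite{dh}.

Let us compare this with the earlier proof. The argument of \cite{gk} is a
noncommutative version of the argument of Brech and Koszmider \cite{bk} for
$\ell_\infty/c_0$, which was in turn inspired by Dow \cite{dow}. It lifts projections to
projections and attaches to them orthonormal sequences of finitely supported vectors.
The names of these vectors are made isomorphic along countably many $\Delta$-systems.
After a further thinning out, a chain of conditions symmetric under an automorphism of
the forcing leads to contradictory estimates of an inner product. From \cite{bk, gk} we
keep the test elements, which are the characteristic functions of graphs, but none of
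the constructions just listed is needed. Our lifts are arbitrary, we use no
$\Delta$-systems or automorphisms, and operators never enter the forcing argument. All
that we need to know about operators is that the norm is lower semicontinuous in the
matrix entries and that $\KK$ is separable.

Section 2 fixes the terminology and proves three elementary lemmas. Steps (1) and (2)
are carried out in Section 3. Section 4 derives the remaining parts of Theorem
\ref{main}, in essentially the same way as \cite{gk}. Section 5, which is not needed
for Theorem \ref{main}, contains some extensions and a question.

\section{Preliminaries}

\subsection{Notation}
We write $\wp(\N)$ for the power set of $\N$, $Fin$ for the ideal of finite subsets of
$\N$, and $\ran(\gamma)$ for the range of a function $\gamma$. The $n$-th term of a
sequence $s$ is $s_n$. Finite sets count as countable. The quotient map from $\BB$ onto
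$\QQ$ is denoted by $\pi$.

\subsection{Products and coronas}
The product $\prod_{n\in\N}\A_n$ consists of the bounded sequences $a$ with
$a_n\in\A_n$ and carries the supremum norm. It is written $\A^\N$ if all the factors
are equal to $\A$. The ideal $\bigoplus_\I\A_n$ is the closure of the set of those $a$
for which $\{n: a_n\neq0\}\in\I$. We regard the elements of $(c_0(\kappa))^\N$ as
bounded complex functions on $\N\times\kappa$.

If a C*-algebra $\mathcal D$ acts faithfully and nondegenerately on a Hilbert space
$\mathcal H$, then its multiplier algebra $\mathcal M(\mathcal D)$ can be identified
with the algebra of all $A\in\mathcal B(\mathcal H)$ such that
$A\mathcal D\cup\mathcal DA\subseteq\mathcal D$ (see \cite[II.7.3]{blackadar}). The
corona of $\mathcal D$ is $\mathcal Q(\mathcal D)=\mathcal M(\mathcal D)/\mathcal D$.

\subsection{Operators on $\ell_2$}
Identify each operator with its matrix, and let $\tau$ be the topology that $\BB$
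inherits from the product $\C^{\N\times\N}$. It is separable and metrizable.

\begin{lemma}\label{gdelta}
For every $q\in\QQ$ and $r\in\R$ the set $\{A\in\BB:\|\pi(A)+q\|\geq r\}$ is $G_\delta$
in $\tau$.
\end{lemma}

\begin{proof}
The norm of $A$ is the supremum of the $\tau$-continuous functions
$|\langle Au,v\rangle|$, where $u,v$ are finitely supported unit vectors. So the norm
is lower semicontinuous in $\tau$. Let $q=\pi(B)$ and let $\{K_m:m\in\N\}$ be norm
dense in $\KK$. By the definition of the quotient norm, the set in question is
$$\bigcap_{m,j\in\N}\{A\in\BB:\|A+B+K_m\|>r-2^{-j}\},$$
which is an intersection of countably many $\tau$-open sets.
\end{proof}

\subsection{Cohen extensions}
Let $V$ be a model of {\sf CH}. For a set $S$ let $\PP_S$ be the forcing of finite
partial functions from $S$ to $\{0,1\}$. Fix a cardinal $\theta\geq\omega_2$ and a
filter $G\subseteq\PP_\theta$ generic over $V$, and put $G_S=G\cap\PP_S$ for
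$S\subseteq\theta$ in $V$. The Cohen model is $V[G]$ for $\theta=\omega_2$, and it
satisfies $2^\omega=\omega_2$.

By a real we mean a subset of $\N$ or an element of $\wp(\N)^\N$, the latter being
identified with a subset of $\N\times\N$. We use the following textbook facts
\cite[Chapters VII and VIII]{kunen}. The forcing $\PP_S$ is c.c.c., so it preserves
cardinals, and every real of $V[G_S]$ has a nice $\PP_S$-name, which involves only
countably many coordinates. By {\sf CH} there are at most $\omega_1$ such names if
$|S|\leq\omega_1$. Finally, for $R,S\subseteq\theta$ in $V$ the filter
$G_{R\setminus S}$ is generic over $V[G_S]$, and
$V[G_{S\cup R}]=V[G_S][G_{R\setminus S}]$.

\begin{lemma}\label{closure}
For every function $F\colon\wp(\N)^\N\to\wp(\N)^\N$ in $V[G]$ there is a model
$W=V[G_S]$ which has at most $\omega_1$ reals and is closed under $F$.
\end{lemma}

\begin{proof}
Work in $V$ with a name $\dot F$ for $F$ which is forced to map $\wp(\N)^\N$ into
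itself. For each nice name $\dot s$ for an element of $\wp(\N)^\N$ choose a nice name
$\dot s'$ for $\dot F(\dot s)$. By the above count of names there is an increasing
chain $(S_\xi)_{\xi<\omega_1}$ of subsets of $\theta$ of cardinality $\omega_1$ such
that $\dot s'$ is a $\PP_{S_{\xi+1}}$-name whenever $\dot s$ is a $\PP_{S_\xi}$-name.
The union $S$ of the chain is as required, because each countable subset of $S$ is
included in some $S_\xi$.
\end{proof}

\begin{lemma}[cf.\ \cite{dh, fks}]\label{interpolation}
Let $W=V[G_S]$ and let $a\subseteq\N$ be in $V[G]$. There is $s\in\wp(\N)^\N\cap W$
such that for every $b\in W$ with $b\subseteq a$ we have $b\subseteq s_n\subseteq a$
for some $n\in\N$.
\end{lemma}

\begin{proof}
Take a countable $R\in V$ with $a\in V[G_R]$. Then $a\in W[G_{R\setminus S}]$, so $a$
has a $\PP_{R\setminus S}$-name $\dot a\in W$. Working in $W$, let $s$ list the
countably many sets
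$$a_p=\{k\in\N:p\Vdash\check k\in\dot a\},\qquad p\in\PP_{R\setminus S}.$$
If $b\in W$ and $b\subseteq a$, then some $p\in G_{R\setminus S}$ forces
$\check b\subseteq\dot a$, and so $b\subseteq a_p\subseteq a$.
\end{proof}

\section{The product of $c_0(2^\omega)$ and $\lambda$-sets}

\begin{proposition}\label{reduction}
Let $\kappa$ be an infinite cardinal. If $(c_0(\kappa))^\N$ embeds into $\QQ$, then
there is a $\lambda$-set of cardinality $\kappa$.
\end{proposition}

\begin{proof}
For $\gamma\in\kappa^\N$ let $\chi_\gamma\in(c_0(\kappa))^\N$ be the characteristic
function of the graph of $\gamma$, and for $\alpha<\kappa$ let $\chi_\alpha$ be that of
$\N\times\{\alpha\}$. Then
$$\|\chi_\alpha+\chi_\gamma\|=
\begin{cases}
2&\text{if }\alpha\in\ran(\gamma),\\
1&\text{otherwise.}
\end{cases}$$
Given an embedding $T$, choose any $A_\alpha\in\BB$ with
$\pi(A_\alpha)=T(\chi_\alpha)$. These operators are distinct, so
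$Z=\{A_\alpha:\alpha<\kappa\}$ has cardinality $\kappa$. Since $T$ is a linear
isometry, for every $\gamma\in\kappa^\N$ we have
$$\{A_\alpha:\alpha\in\ran(\gamma)\}=\{A\in Z:\|\pi(A)+T(\chi_\gamma)\|\geq2\}.$$
Every nonempty countable subset of $Z$ occurs on the left, and the set on the right is
$G_\delta$ in $(Z,\tau)$ by Lemma \ref{gdelta}. So $(Z,\tau)$ is a $\lambda$-set.
\end{proof}

\begin{proposition}[Miller \cite{miller-special}]\label{small}
In $V[G]$ every $\lambda$-set has cardinality at most $\omega_1$.
\end{proposition}

\begin{proof}
Let $Z$ be a $\lambda$-set with a base $\{O_k:k\in\N\}$, and write
$O(b)=\bigcup_{k\in b}O_k$ for $b\subseteq\N$. For each $s\in\wp(\N)^\N$ form a
countable set $C_s\subseteq Z$ by picking a point from each nonempty set
$Z\setminus O(s_n)$, $n\in\N$. As $C_s$ is $G_\delta$, we can choose
$F(s)\in\wp(\N)^\N$ such that
$$C_s=\bigcap_{m\in\N}O(F(s)_m).$$
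Let $W$ be given by Lemma \ref{closure} for this $F$. It suffices to show that the sets
$C_s$ with $s\in W$ cover $Z$, since there are at most $\omega_1$ of them.

Fix $z\in Z$ and put $a=\{k\in\N:z\notin O_k\}$, so that $z\notin O(b)$ if and only if
$b\subseteq a$. Let $s\in W$ be given by Lemma \ref{interpolation} for $a$, and suppose
that $z\notin C_s$. Then $F(s)_m\subseteq a$ for some $m$. Since $F(s)_m\in W$, there
is $n$ such that
$$F(s)_m\subseteq s_n\subseteq a.$$
By the second inclusion $Z\setminus O(s_n)$ is nonempty, as it contains $z$. By the
first inclusion it is disjoint from $C_s$. This contradicts the choice of $C_s$.
\end{proof}

\begin{theorem}\label{no-embedding}
In $V[G]$ the algebra $(c_0(\omega_2))^\N$ does not embed into $\QQ$. In particular,
$\QQ$ contains no copy of $(c_0(2^\omega))^\N$ in the Cohen model.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction} an embedding would give a $\lambda$-set of cardinality
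$\omega_2$, contrary to Proposition \ref{small}.
\end{proof}

\section{Reduced products and coronas}

It remains to find a copy of $(c_0(2^\omega))^\N$ in each of the other algebras of
Theorem \ref{main}. We use the embeddings of \cite[Section 4]{gk}, which exist in
{\sf ZFC}.

\begin{theorem}\label{reduced}
Suppose that each $\A_n$ contains $2^\omega$ pairwise orthogonal projections and that
$\wp(\N)/\I$ is infinite. Then $\prod_{n\in\N}\A_n/\bigoplus_\I\A_n$ contains a copy of
$(c_0(2^\omega))^\N$. Hence in the Cohen model it does not embed into $\QQ$.
\end{theorem}

\begin{proof}
A family of $2^\omega$ nonzero pairwise orthogonal projections generates a copy of
$c_0(2^\omega)$, so there are embeddings $T_n\colon c_0(2^\omega)\to\A_n$. An infinite
Boolean algebra has infinitely many pairwise disjoint nonzero elements, so $\N$ can be
partitioned into sets $N_m\notin\I$, $m\in\N$. Define a $*$-homomorphism
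$T\colon(c_0(2^\omega))^\N\to\prod_{n\in\N}\A_n$ by
$$T(x)_n=T_n(x_m)\quad\text{for }n\in N_m.$$
If $y\in\prod_{n\in\N}\A_n$ and $\{n:y_n\neq0\}\in\I$, then $y$ vanishes at some point
of each $N_m$, whence $\|T(x)-y\|\geq\sup_m\|x_m\|=\|x\|$. Thus
$T(x)\in\bigoplus_\I\A_n$ only for $x=0$, and $T$ followed by the quotient map is an
embedding. The last assertion follows from Theorem \ref{no-embedding}.
\end{proof}

The case $\I=\{\varnothing\}$ reads as follows.

\begin{corollary}\label{products}
In the Cohen model $\QQ$ contains no product $\prod_{n\in\N}\A_n$ in which every factor
has $2^\omega$ pairwise orthogonal projections.
\end{corollary}

\begin{lemma}\label{diagonal}
The corona $\mathcal Q(\A\otimes\KK)$ contains a copy of $\A^\N/\bigoplus_{Fin}\A$ for
every C*-algebra $\A$.
\end{lemma}

\begin{proof}
Let $\A$ act faithfully and nondegenerately on $\mathcal H$. Then $\A\otimes\KK$ acts
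nondegenerately on $\mathcal H\otimes\ell_2$, as the closure of the set of
$\N\times\N$ matrices over $\A$ with finitely many nonzero entries. For $a\in\A^\N$ let
$D(a)$ be the diagonal matrix with entries $a_n$. Multiplication by $D(a)$ on either
side preserves that set, so $D$ is a $*$-homomorphism into $\mathcal M(\A\otimes\KK)$.
Moreover, $D(a)$ lies in the closure of that set if and only if $\|a_n\|\to0$. Hence
$D$ induces the required embedding.
\end{proof}

\begin{corollary}\label{coronas}
In the Cohen model, if $\A$ has $2^\omega$ pairwise orthogonal projections, then $\QQ$
contains no copy of $\mathcal Q(\A\otimes\KK)$.
\end{corollary}

\begin{proof}
Otherwise $\A^\N/\bigoplus_{Fin}\A$ would embed into $\QQ$ by Lemma \ref{diagonal},
contradicting Theorem \ref{reduced}.
\end{proof}

\section{Final remarks and a question}

The Cohen model was used only through Proposition \ref{small}. So the conclusions of
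Theorem \ref{main} hold whenever there is no $\lambda$-set of cardinality $2^\omega$.
For example, they hold in the iterated Sacks model. Indeed, if $Z$ is a $\lambda$-set
with a base $\{O_k:k\in\N\}$, then the map $z\mapsto\{k:z\in O_k\}$ is injective and
open onto its image, so this image is a $\lambda$-set in the Cantor set. Such sets are
perfectly meager \cite{kuratowski}. Miller \cite{miller-mapping} proved that in the
iterated Sacks model, where $2^\omega=\omega_2$, every perfectly meager set of reals
has cardinality at most $\omega_1$.

The proof of Proposition \ref{reduction} uses only that $T$ is a linear isometry. The
blocking argument of James \cite{james} (see also \cite{partington}) lets us weaken
this assumption further.

\begin{proposition}\label{banach}
If $(c_0(\omega_2))^\N$ is isomorphic as a Banach space to a subspace of $\QQ$, then
there is a $\lambda$-set of cardinality $\omega_2$.
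\end{proposition}

\begin{proof}
Let $T$ be such an isomorphism. For infinite $N\subseteq\N$ and $\beta<\omega_2$ let
$c(N,\beta)$ be the norm of the restriction of $T$ to the functions supported in
$N\times[\beta,\omega_2)$. As $T$ is bounded below, we may rescale it so that the
infimum of these numbers is $1$. Fix $N$ and $\beta$ with $c(N,\beta)<1.1$, and split
$N$ into infinite sets $N_n$, $n\in\N$. All supports are countable, so by recursion on
$\alpha<\omega_2$ we can choose disjointly supported elements $e_{n,\alpha}$ of norm
one such that $e_{n,\alpha}$ is supported in $N_n\times[\beta,\omega_2)$ and
$\|T(e_{n,\alpha})\|>0.9$.

For $\gamma\in\omega_2^\N$ and $\alpha<\omega_2$ consider the pointwise sums
$x_\gamma=\sum_ne_{n,\gamma(n)}$ and $x_\alpha=\sum_ne_{n,\alpha}$. They belong to
$(c_0(\omega_2))^\N$ because the sets $N_n$ are disjoint. Let $x=x_\alpha+x_\gamma$. If
$\alpha\notin\ran(\gamma)$, then $\|x\|=1$ and so $\|T(x)\|<1.1$. If
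$\alpha=\gamma(n)$, then $\|4e_{n,\alpha}-x\|\leq2$ and so
$\|T(x)\|>4\cdot0.9-2\cdot1.1=1.4$. Now argue as in Proposition \ref{reduction}, with
$x_\alpha$, $x_\gamma$ and $1.4$ in place of $\chi_\alpha$, $\chi_\gamma$ and $2$.
\end{proof}

Thus in the Cohen and Sacks models none of the algebras of Theorem \ref{main} embeds
into $\QQ$ even as a Banach space. Since $\QQ$ contains $\ell_\infty/c_0$, Propositions
\ref{small} and \ref{banach} also give the theorem of Brech and Koszmider \cite{bk}
that in $V[G]$ the space $\ell_\infty/c_0$ contains no isomorphic copy of
$(c_0(\omega_2))^\N$.

We do not know whether Proposition \ref{reduction} can be reversed.

\begin{question}
Suppose that there is a $\lambda$-set of cardinality $\kappa$. Must $(c_0(\kappa))^\N$
embed into $\QQ$?
\end{question}

\end{document}
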